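\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathfrak C_c}
\newcommand{\red}{\mathrm r}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Simplicity of groupoid $L^p$-operator algebras]{Simplicity of $L^p$-operator algebras associated to \'etale groupoids:\\ independence of the exponent and an algebraic criterion}
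\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $p\in(1,\infty)$, the reduced $L^p$-operator algebra of a Hausdorff \'etale groupoid is simple if and only if its reduced $C^*$-algebra is simple. The same holds for the ideal intersection property, and for the essential algebras of non-Hausdorff groupoids. No freeness, amenability or countability is assumed, and the scalars may be real or complex. For discrete groups this gives the converse to a theorem of Phillips.

The reason is algebraic: if any of these algebras fails to be simple, then a single compactly supported function generates a non-trivial ideal in all of them. In particular, a discrete group $G$ is $C^*$-simple if and only if $\Z[G/H]$ is a faithful $\Z G$-module for every amenable subgroup $H$.
\end{abstract}

\maketitle

\section{Introduction}

The question of when a convolution algebra is simple has shaped the theory of $C^*$-algebras associated to groups and groupoids. For a discrete group $G$, the line of research started by Powers \cite{Powers} culminated in the theorem of Kalantar--Kennedy \cite{KK} that $C^*_{\red}(G)$ is simple exactly when $G$ acts freely on its Furstenberg boundary, see also \cite{BKKO}, \cite{Haagerup}, \cite{Kennedy}. This was extended to crossed products by Kawabe \cite{Kawabe}, and to \'etale groupoids by Borys \cite{Borys} and Kennedy--Kim--Li--Raum--Ursu \cite{KKLRU}.

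For algebras acting on $L^p$-spaces, see \cite{Gardella}, only sufficient conditions have been available. Gardella--Lupini \cite[Problem 8.2]{GL} asked whether minimal topologically principal groupoids have simple reduced $L^p$-operator algebras. This problem motivated the theory of groupoid Banach algebras of Bardadyn--Kwa\'sniewski--McKee \cite{BKM1}, and it was solved in \cite{BKM2}, see also \cite{BK}. However, topological freeness is far from necessary, as no non-trivial group has this property. In its absence, Hejazian--Pooya \cite{HP} obtained simplicity of $L^p$-crossed products by Powers groups. Phillips \cite{Phillips} showed that simplicity of $C^*_{\red}(G)$ implies simplicity of $F^p_{\red}(G)$ for all $p\in(1,\infty)$. To our knowledge the converse has remained open even for groups, and so has the question whether simplicity can depend on $p$.

The difficulty lies in producing ideals. In the $C^*$-theory one finds a representation which is not isometric and concludes that it has a kernel. This step rests on continuous functional calculus, and it fails for $p\neq2$. Already the Gelfand transform $F^p_{\red}(\Z)\to C(\mathbb T)$ is injective without being isometric. Thus a representation witnessing non-simplicity of $C^*_{\red}(G)$ might well be faithful on $F^p_{\red}(G)$.

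Our main result (Theorem~\ref{thm:simplicity}) says that simplicity does not depend on the exponent. For every Hausdorff \'etale groupoid $\G$ and every $p\in(1,\infty)$,
\[
F^p_{\red}(\G)\text{ is simple}\quad\Longleftrightarrow\quad C^*_{\red}(\G)\text{ is simple},
\]
and then $F^p_{\red}(\G,\LL)$ is simple for every twist $\LL$. If $\G$ is not Hausdorff, the same holds for the essential algebras. We deduce this from the corresponding statement on detection of ideals by $C_0(X)$, where $X$ is the unit space (Theorem~\ref{thm:detection}). That statement needs no minimality, and it identifies the common criterion as topological freeness of the action of $\G$ on a boundary. Both theorems also cover the symmetrized $*$-algebras, and both real and complex scalars.

We get around functional calculus by showing that the obstruction to simplicity already lives in the dense convolution algebra. This appears to be new for $C^*$-algebras too. For a discrete group it reads (Corollary~\ref{cor:groups})
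\[
C^*_{\red}(G)\text{ is simple}\quad\Longleftrightarrow\quad
\begin{array}{c}\Z[G/H]\text{ is a faithful $\Z G$-module}\\ \text{for every amenable }H\le G.\end{array}
\]
The idea is the following. If the boundary action is not topologically free, then strong proximality gives a probability measure on non-trivial isotropy arrows such that \emph{every} stabilizer has measure close to one. This property survives conditioning on one stabilizer, which is amenable. If the subgroups that arise are all infinite, a F{\o}lner count produces a relation with integer coefficients. If one of them is finite, we condition once more and use finite-dimensional linear algebra.

Several ingredients are borrowed. We construct boundaries from minimal convex sets, as in the theory of Furstenberg and Glasner \cite{Glasner}. The averaging in Section~\ref{sec:averaging} goes back to Powers, and its connection with boundaries to \cite{Haagerup}, \cite{Kennedy}. The F{\o}lner count is Tamari's argument for the Ore condition \cite{Tamari}. Annihilators of permutation modules were related to confined subgroups, for simple locally finite groups, by Hartley--Zalesskii \cite{HZ}. For $p=2$ and no twist, a boundary criterion is due to the authors cited in the first paragraph. We do not use it, so our proofs cover that case as well.

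In Section~\ref{sec:algebras} we fix notation and recall the algebras. Boundaries are constructed in Section~\ref{sec:boundaries}. Section~\ref{sec:averaging} treats topologically free boundary actions, and Section~\ref{sec:ideals}, which contains the main new step, treats the remaining ones. The theorems and their consequences are collected in Section~\ref{sec:main}.

\section{Reduced and essential $L^p$-operator algebras}\label{sec:algebras}

Throughout, $\F=\R,\C$, and $\G$ is an \'etale groupoid with a non-empty locally compact Hausdorff unit space $X$. Our notation follows \cite{BKM1}. In particular, $r$ and $d$ are the range and domain maps, and bisections are open. We put $\G_x:=d^{-1}(x)$ and denote by $\G_x^x$ the isotropy group at $x\in X$. If $B$ is a bisection and $r(\eta)\in d(B)$, then $B\eta$ is the product of the unique composable arrow in $B$ with $\eta$. Thus $Bx$ is the arrow in $B$ with domain $x$. Ideals are two-sided, and in Banach algebras they are closed.

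\subsection{The algebras}

Let $\LL$ be a twist over $\G$, that is, a Fell line bundle. We omit it when it is trivial. The convolution $*$-algebra $\Cc(\G,\LL)$ is spanned by the spaces $C_c(B,\LL)$, where $B$ runs through the bisections over which $\LL$ is trivial. Each of its elements has finite support in every $\G_x$. The regular representation $\Lambda_p(f)\xi:=f*\xi$ acts on $\ell^p(\G,\LL)$, which is the $\ell^p$-direct sum of the invariant subspaces $\ell^p(\G_x,\LL)$, see \cite[Proposition 5.1]{BKM1}.

The letter $P$ will always stand for a non-empty compact subset of $(1,\infty)$, and $q$ for the exponent conjugate to $p$. As in \cite{BKM2}, we denote by $F^P_{\red}(\G,\LL)$ the completion of $\Cc(\G,\LL)$ in the norm
\[
\|f\|:=\sup_{p\in P}\|\Lambda_p(f)\|.
\]
For $P=\{p\}$ this is $F^p_{\red}(\G,\LL)$, for $P=\{2\}$ it is $C^*_{\red}(\G,\LL)$, and for $P=\{p,q\}$ it is the symmetrized Banach $*$-algebra. We have $\|f\|_\infty\le\|f\|$, with equality when $f\in C_c(B,\LL)$ for a bisection $B$. So $C_0(X)$ is a subalgebra, and the identity on $\Cc(\G,\LL)$ extends to a contractive linear map $j$ from $F^P_{\red}(\G,\LL)$ to bounded sections of $\LL$. The map $j$ intertwines multiplication by elements of $\Cc(\G,\LL)$ with convolution. It is injective, because $j(a)$ determines the matrices of all $\Lambda_p(a)$.

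Put $\supp a:=\{\gamma\in\G: j(a)(\gamma)\neq0\}$. This set is covered by countably many compact subsets of bisections over which $\LL$ is trivial. Hence it is meagre in $\G$ if and only if $d(\supp a)$ is meagre in $X$. The set
\[
J:=\{a\in F^P_{\red}(\G,\LL): \supp a\text{ is meagre}\}
\]
is an ideal, since meagre sets are stable under countable unions and under translation by bisections. By the Baire theorem $J\cap C_0(X)=\{0\}$.

\begin{defn}
We call $J$ the \emph{singular ideal} and $F^P_{\ess}(\G,\LL):=F^P_{\red}(\G,\LL)/J$ the \emph{essential algebra}. We say that $C_0(X)$ \emph{detects ideals} in it if every non-zero ideal has non-zero intersection with $C_0(X)$.
\end{defn}

For $P=\{2\}$ we get the essential $C^*$-algebra $C^*_{\ess}(\G,\LL)$ of \cite{KM}. If $\G$ is Hausdorff, then every $j(a)$ is continuous, so $J=\{0\}$ and $F^P_{\ess}=F^P_{\red}$. Recall that $\G$ is \emph{minimal} if $\emptyset$ and $X$ are the only open invariant subsets of $X$.

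\begin{lem}\label{lem:minimal}
If $\G$ is minimal, then no proper ideal of $F^P_{\ess}(\G,\LL)$ contains a non-zero element of $C_0(X)$. If $\G$ is not minimal, then some non-zero element of $C_c(X)$ generates a proper ideal.
\end{lem}
\begin{proof}
An ideal meets $C_0(X)$ in $C_0(O)$ for an open set $O$. Conjugating by sections supported in bisections shows that $O$ is invariant. Since $C_c(X)$ contains local units for $\Cc(\G,\LL)$, the first assertion follows.

Now let $\emptyset\neq O\neq X$ be open and invariant. Then $N:=C_c(O)*\Cc(\G,\LL)$ is an ideal of $\Cc(\G,\LL)$. Take $x\in X\setminus O$ and $h\in C_c(X)$ with $h(x)=1$. Every $f\in N$ vanishes near $x$ in $X$, and for $s\in J$ the function $j(s)$ vanishes on a dense subset of $X$. Thus $\|h-f-s\|\ge1$. So $\overline{N+J}$ is a proper ideal containing $J$ and $C_c(O)$.
\end{proof}

\subsection{Amenable subgroups}

The only lower bound for the norm that we need is the following standard one.

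\begin{lem}\label{lem:functional}
For every amenable subgroup $H\le\G_x^x$ there is a contractive functional $\varphi_H$ on $F^P_{\red}(\G)$ such that
\[
\varphi_H(f)=\sum_{\gamma\in H}f(\gamma),\qquad f\in\Cc(\G).
\]
If $j(a)$ vanishes on $H$, then $\varphi_H(a)=0$.
\end{lem}
\begin{proof}
Fix $p\in P$ and a left F{\o}lner net $(E_i)_i$ in $H$. The functionals
\[
\varphi_i(a):=\frac{1}{|E_i|}\langle\Lambda_p(a)1_{E_i},1_{E_i}\rangle=\frac1{|E_i|}\sum_{\gamma,\eta\in E_i}j(a)(\gamma\eta^{-1})
\]
are contractive. For $f\in\Cc(\G)$ we have $\varphi_i(f)=\sum_{\gamma\in H}f(\gamma)\,|\gamma E_i\cap E_i|/|E_i|$, which tends to $\sum_{\gamma\in H}f(\gamma)$. Hence $(\varphi_i)_i$ converges pointwise on $F^P_{\red}(\G)$, and the limit has the stated properties.
\end{proof}

\section{Boundaries of \'etale groupoids}\label{sec:boundaries}

We isolate the two properties of the Furstenberg boundary that matter for us, and construct a space with these properties for an arbitrary \'etale groupoid.

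By a \emph{$\G$-space} we mean a locally compact Hausdorff space $Z$ with a continuous action of $\G$ whose anchor map $\pi:Z\to X$ is proper and surjective. We write $Z_x:=\pi^{-1}(x)$. A bisection $B$ acts as a homeomorphism $z\mapsto Bz$ from $\pi^{-1}(d(B))$ onto $\pi^{-1}(r(B))$. As $\pi$ is a closed map,
\begin{equation}\label{eq:tube}
\begin{array}{c}\text{every open set containing $Z_x$ contains $\pi^{-1}(V)$}\\ \text{for some open neighbourhood $V$ of $x$.}\end{array}
\end{equation}
For a family $\mathcal S$ of bisections and $z\in Z_x$, let $H_z(\mathcal S)\le\G_x^x$ be the group generated by those arrows in $\bigcup\mathcal S$ that fix $z$.

\begin{defn}\label{defn:boundary}
A $\G$-space $Z$ is a \emph{boundary of $\G$} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Let $W\subseteq X$ and $\emptyset\neq U\subseteq\pi^{-1}(W)$ be open, and let $\varepsilon\in(0,1)$. There are a non-empty open set $V\subseteq X$, bisections $B_1,\dots,B_n$ with $d(B_i)=V$ and $r(B_i)\subseteq W$, and numbers $t_i\ge0$ with sum one, such that
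\[
\sum_{i=1}^n t_i\,1_U(B_iz)>1-\varepsilon,\qquad z\in\pi^{-1}(V).
\]
\item\label{B2} For every finite family $\mathcal S$ of bisections, the group $H_z(\mathcal S)$ is amenable for all $z$ outside a meagre subset of $Z$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:semiopen}
If a $\G$-space $Z$ satisfies \ref{B1}, then $\pi(U)$ has non-empty interior for every non-empty open $U\subseteq Z$. Hence preimages of meagre sets under $\pi$ are meagre.
\end{lem}
\begin{proof}
Apply \ref{B1} to a non-empty open set contained in a compact set $Y\subseteq U$. Then $V$ is covered by the relatively closed sets $\{x\in V: r(B_ix)\in\pi(Y)\}$, $i=1,\dots,n$. One of them has an interior point, and $x\mapsto r(B_ix)$ is an open map. This proves the first part. It implies that the preimage of a closed nowhere dense set is nowhere dense.
\end{proof}

\begin{thm}\label{thm:boundary}
Every \'etale groupoid has a boundary. If $\G=G$ is a group, there is a boundary all of whose stabilizers are amenable.
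\end{thm}
\begin{proof}
\emph{The space of means.} We view $\G$ as a set and consider means on it, that is, states on the real algebra $\ell^\infty(\G)$, with the weak$^*$ topology. Let $M$ consist of the means $m$ for which there is $x\in X$ with
\[
m(h\circ r)=h(x),\qquad h\in C_0(X,\R).
\]
Equivalently, $m$ gives mass one to $r^{-1}(W)$ for every neighbourhood $W$ of $x$. Put $\pi(m):=x$. The map $\pi:M\to X$ is continuous, and it is proper because the set of all means is compact. Its fibres are convex and contain the point masses at units.

If $\pi(m)\in d(B)$, let $Bm$ be the push-forward of $m$ under the map $\eta\mapsto B\eta$, which is defined on the set $r^{-1}(d(B))$ of mass one. This mean depends continuously on $m$. It depends on $B$ only through the arrow $B\pi(m)$, since two bisections through that arrow agree near $\pi(m)$. So $M$ is a $\G$-space, and the arrows act affinely between fibres.

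\emph{The space $Z$.} Call a subset of $M$ \emph{admissible} if it is closed and invariant, and all its fibres are non-empty and convex. By compactness of the fibres and Zorn's lemma there is a minimal admissible set $K$. Let $Z$ be the closure of the set of all extreme points of the fibres $K_x$, $x\in X$. It is invariant, and by the Krein--Milman theorem it is a $\G$-space. If $\G=G$ is a group, the stabilizer of $z\in Z$ acts freely on $G$ and preserves the mean $z$, so it is amenable.

\emph{Proof of \ref{B1}.} Let $\mathcal P$ be the set of Radon probability measures on $Z$ that are supported in a single fibre, with the vague topology. It is a $\G$-space, and the barycentre map $\beta:\mathcal P\to K$ is continuous, equivariant and fibre preserving. In particular $\beta$ is proper. Given $W$, $U$ and $\varepsilon$, put
\[
\mathcal Q:=\{\nu\in\mathcal P: (\gamma\nu)(U)\le1-\varepsilon\text{ for all }\gamma\in\G_{\pi(\nu)}\}.
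\]
This set is invariant and has convex fibres. It is closed, since $\nu\mapsto(B\nu)(U)$ is lower semicontinuous for every bisection $B$.

Suppose that all fibres of $\mathcal Q$ are non-empty. Then $\beta(\mathcal Q)$ is admissible, and so it equals $K$. The set $U$ contains an extreme point $z$ of some $K_x$, and $z=\beta(\nu)$ for some $\nu\in\mathcal Q$. An extreme point is represented only by its Dirac measure \cite[Proposition 1.4]{Phelps}. So $\nu(U)=1$, which contradicts $\nu\in\mathcal Q$.

Hence there is $x\in X$ such that every Radon probability measure $\nu$ on $Z_x$ satisfies $\nu(\gamma^{-1}U)>1-\varepsilon$ for some $\gamma\in\G_x$, where $\gamma^{-1}U:=\{z\in Z_x:\gamma z\in U\}$. Necessarily $r(\gamma)\in W$. Consider the convex hull of the functions $g\in C(Z_x,\R)$ such that $0\le g\le1_{\gamma^{-1}U}$ for some $\gamma\in\G_x$ with $r(\gamma)\in W$. It must meet the open convex set $\{g:\min g>1-\varepsilon\}$. Otherwise the Hahn--Banach theorem gives a probability measure $\nu$ with $\nu(g)\le1-\varepsilon$ for all $g$ in the hull, and by regularity $\nu(\gamma^{-1}U)\le1-\varepsilon$ for all such $\gamma$.

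Thus there are $\gamma_1,\dots,\gamma_n\in\G_x$ with ranges in $W$, and convex coefficients $t_i$, such that $\sum_it_i1_U(\gamma_iz)>1-\varepsilon$ on $Z_x$. Choose bisections $B_i\ni\gamma_i$ with $r(B_i)\subseteq W$. The inequality in \ref{B1} then holds on an open set containing $Z_x$. By \eqref{eq:tube} it holds over a neighbourhood $V$ of $x$, and we restrict the $B_i$ to $V$.

\emph{Proof of \ref{B2}.} Fix bisections $B_1,\dots,B_n$, and let $\Phi$ be the set of points of $Z$ fixed by all of them. For $x\in\pi(\Phi)$ let $\Gamma_x\le\G_x^x$ be generated by $B_1x,\dots,B_nx$. As $\mathcal S$ has finitely many subfamilies, it suffices to show that $\Gamma_{\pi(z)}$ is amenable for all $z\in\Phi$ outside a meagre set. The set $\Phi$ is closed in an open subset of $Z$, so $\Phi\setminus\Int\Phi$ is nowhere dense.

Let $\rho(x)$ be the norm, on $\ell^2(\Gamma_x)$, of the average of the $2n$ left translations by $(B_ix)^{\pm1}$. By Kesten's theorem \cite{Kesten}, $\Gamma_x$ is amenable if and only if $\rho(x)=1$. We have $\rho(x)=\sup_kw_k(x)^{1/2k}$, where $w_k(x)$ is the proportion of words of length $2k$ in the $B_i^{\pm1}$ whose value at $x$ is a unit. Since $X$ is open in $\G$, a word that is a unit at $x$ is a unit near $x$. Hence $\rho\circ\pi$ is lower semicontinuous on $\Phi$.

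Let $U\subseteq\Int\Phi$ be non-empty and open. By Lemma~\ref{lem:semiopen}, $\pi(U)$ contains a non-empty open set $W$. Over $W$ the $B_i$ consist of isotropy arrows, so they act as permutations of $r^{-1}(W)$. Any $z\in U$ with $\pi(z)\in W$ is a mean on $r^{-1}(W)$ that is invariant under these permutations. By Day's argument there are almost invariant unit vectors in $\ell^2(r^{-1}(W))$. As $r^{-1}(W)$ is the disjoint union of the free $\Gamma_x$-sets $r^{-1}(x)$, $x\in W$, we get $\sup_{x\in W}\rho(x)=1$.

Therefore each set $\{z\in\Int\Phi:\rho(\pi(z))>1-1/k\}$ is open and dense in $\Int\Phi$. On the intersection of these sets the groups $\Gamma_{\pi(z)}$ are amenable.
\end{proof}

\begin{defn}
We say that $\G$ acts \emph{topologically freely} on a $\G$-space $Z$ if no bisection $B\subseteq\G\setminus X$ fixes every point of a non-empty open subset of $\pi^{-1}(d(B))$.
\end{defn}

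For $Z=X$ this is topological freeness of $\G$ in the sense of \cite{KM}. From now on we fix a boundary $Z$ of $\G$.

\section{Averaging over the boundary}\label{sec:averaging}

Here we show that topological freeness on $Z$ forces detection of ideals, for all twists and all exponents. The basic estimate is proved directly on $\ell^p$, without interpolation. Put $\kappa:=\min_{p\in P}\min\{1/p,1/q\}>0$.

\begin{lem}\label{lem:averaging}
Let $U$, $\varepsilon$, $V$, $B_i$ and $t_i$ be as in \ref{B1}, and let $u_i\in C_c(B_i,\LL)$ be contractions. Let $C$ be a bisection, and suppose that $f\in C_c(C,\LL)$ vanishes at every arrow that maps a point of $U$ into $U$. Then
\[
\Big\|\sum_{i=1}^nt_i\,u_i^**f*u_i\Big\|\le2\varepsilon^\kappa\|f\|_\infty .
\]
\end{lem}
\begin{proof}
Fix $p\in P$, $x\in X$ and $z\in Z_x$. Choosing unit vectors in the fibres of $\LL$, identify $\ell^p(\G_x,\LL)$ with $\ell^p(\G_x)$. Let $b_i$ be the restriction of $\Lambda_p(u_i^**f*u_i)$ to this space, so that $\|b_i\|\le\|f\|_\infty$. Let $e_i$ be multiplication by the characteristic function of
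\[
D_i:=\{\eta\in\G_x: r(\eta)\in V,\ B_i\eta z\notin U\}.
\]
By \ref{B1}, applied to the points $\eta z$, we have $\sum_it_i1_{D_i}\le\varepsilon$.

If the $(\eta',\eta)$ entry of $b_i$ is non-zero, then $r(\eta),r(\eta')\in V$ and $B_i\eta'=\gamma B_i\eta$ for some $\gamma$ with $f(\gamma)\neq0$. So $B_i\eta z$ and $B_i\eta'z$ are not both in $U$. This means that $(1-e_i)b_i(1-e_i)=0$, that is,
\[
b_i=e_ib_i+(1-e_i)b_ie_i .
\]
For unit vectors $\xi\in\ell^p(\G_x)$ and $\zeta\in\ell^q(\G_x)$, Jensen's inequality gives
\[
\sum_it_i\|e_i\xi\|_p\le\Big(\sum_it_i\|e_i\xi\|_p^p\Big)^{1/p}\le\varepsilon^{1/p},
\]
and likewise $\sum_it_i\|e_i\zeta\|_q\le\varepsilon^{1/q}$. Hence $|\langle\sum_it_ib_i\xi,\zeta\rangle|\le(\varepsilon^{1/p}+\varepsilon^{1/q})\|f\|_\infty$.
\end{proof}

\begin{prop}\label{prop:free}
Assume that $\G$ acts topologically freely on $Z$. Then every ideal $I$ of $F^P_{\red}(\G,\LL)$ that is not contained in $J$ contains a non-zero element of $C_c(X)$.
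\end{prop}
\begin{proof}
We first find $a\in I$, $f_0\in C_c(X)$, bisections $C_k\subseteq\G\setminus X$ and $f_k\in C_c(C_k,\LL)$ such that
\begin{equation}\label{eq:normal_form}
\Big\|a-\sum_{k=0}^mf_k\Big\|\le\frac13,\qquad f_0=1\text{ on a non-empty open set }W\subseteq X.
\end{equation}

Take $b\in I\setminus J$. Its support meets in a non-meagre set some compact subset $Y$ of a bisection $B$ over which $\LL$ is trivial. Multiply $b$ on the left by a section in $C_c(B^{-1},\LL)$ that has no zeros on $Y^{-1}$. We may thus assume that $X\cap\supp b$ is not meagre. After rescaling, $|j(b)|>1$ on a dense subset of a non-empty open set $W_0\subseteq X$.

Choose $g=\sum_kg_k$, with $g_k\in C_c(A_k,\LL)$ for bisections $A_k$, such that $\|b-g\|\le1/4$. Shrinking $W_0$ finitely many times, we arrange that each $A_k$ either contains $W_0$ or is disjoint from it. Then $g$ is continuous on $W_0$, and so $|g|\ge3/4$ there. Pick $h_0\in C_c(W_0)$ with $\|h_0\|_\infty\le4/3$ and $gh_0=1$ on a non-empty open set $W$. Put $a:=bh_0$, and let $f_0$ be the sum of the $g_k*h_0$ with $W_0\subseteq A_k$. Each of the remaining sections $g_k*h_0$ is supported in the bisection $A_k\cap d^{-1}(W_0)$, which misses $X$. This gives \eqref{eq:normal_form}.

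Next we find a non-empty open set $U\subseteq\pi^{-1}(W)$ such that $f_1,\dots,f_m$ vanish at all arrows mapping a point of $U$ into $U$. We start with $U=\pi^{-1}(W)$ and shrink it once for each $k\geq 1$. Let $Y_k\subseteq C_k$ be the compact support of $f_k$. If $U\not\subseteq\pi^{-1}(d(Y_k))$, we remove the latter closed set from $U$. Otherwise topological freeness gives $z\in U$ with $C_kz\neq z$, and we replace $U$ by a smaller neighbourhood of $z$ that is disjoint from its image under $C_k$.

Choose $\varepsilon\in(0,1)$ with $2\varepsilon^\kappa\sum_{k=1}^m\|f_k\|_\infty\le1/3$, and take $V$, $B_i$, $t_i$ as in \ref{B1}. Shrinking $V$, we may assume that $\LL$ is trivial over each $B_i$. Let $h\in C_c(V)$ satisfy $0\le h\le1$ and $h=1$ on a non-empty open set $V_0$. Choose $u_i\in C_c(B_i,\LL)$ with $|u_i(B_ix)|=h(x)$ for $x\in V$. Since $r(B_i)\subseteq W$, we have $u_i^**f_0*u_i=h^2$. By \eqref{eq:normal_form} and Lemma~\ref{lem:averaging},
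\[
\Big\|\sum_it_i\,u_i^*au_i-h^2\Big\|\le\frac23 .
\]
So the image of $h^2$ modulo $I$ has norm less than one. Every $h_1\in C_c(V_0)$ satisfies $h^2h_1=h_1$, and therefore lies in $I$.
\end{proof}

\section{Ideals generated by compactly supported functions}\label{sec:ideals}

In this section the twist is trivial. We show that the permutation representation on the boundary has a non-singular element in its kernel as soon as the action is not topologically free.

\subsection{A relation in an amenable group ring}

\begin{lem}\label{lem:group_ring}
Let $\mathcal H$ be a non-empty conjugation invariant family of subgroups of an amenable group $\Gamma$. Suppose that there is a finitely supported probability measure $\mu$ on $\Gamma\setminus\{1\}$ with $\mu(H)>2/3$ for all $H\in\mathcal H$. Then there is a non-zero finitely supported function $c:\Gamma\to\Z$ such that
\[
\sum_{\gamma\in gH}c(\gamma)=0,\qquad g\in\Gamma,\ H\in\mathcal H.
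\]
\end{lem}
\begin{proof}
For $H\in\mathcal H$ let $L_H\le H$ be generated by $H\cap\supp\mu$. Only finitely many groups arise in this way, say $L_1,\dots,L_m$.

Assume first that all of them are infinite. Choose sets $D_k\subseteq L_k$ with $2m+1$ elements each. By amenability there is a non-empty finite set $E\subseteq\Gamma$ with $|ED_k|\le2|E|$ for all $k$. A left coset of $L_k$ that meets $E$ contains at least $2m+1$ points of $ED_k$. So at most $2|E|/(2m+1)$ left cosets of $L_k$ meet $E$. Requiring that a function on $E$ sum to zero over every left coset of every $L_k$ therefore imposes fewer than $|E|$ linear equations. They have a non-zero integer solution $c$. This $c$ works, as each left coset of $H$ is a union of left cosets of $L_H$.

Assume now that some $L:=L_k$ is finite. Then $\mu(L)>2/3$. Let $\mu'\in\C L$ be the conditional measure $\mu|_L/\mu(L)$. For every $H\in\mathcal H$ we have $\mu(L\setminus H)<1/3$, and so $\mu'(H)>1/2$. Let $\Omega$ be the disjoint union of the finitely many distinct $L$-sets $L/(L\cap H)$, $H\in\mathcal H$. As $\mathcal H$ is conjugation invariant, the stabilizer $L_\omega$ of any $\omega\in\Omega$ has $\mu'$-measure greater than $1/2$. Thus
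\[
\|\delta_\omega-\mu'\delta_\omega\|_1\le2(1-\mu'(L_\omega))<1 .
\]
Hence $1-\mu'$ has norm less than one on $\ell^1(\Omega)$, and all eigenvalues of $\mu'$ on $\C[\Omega]$ have positive real part.

If $\C[\Omega]$ were a faithful $\C L$-module, it would contain every irreducible representation of $L$. Then all eigenvalues of $\mu'$ in the regular representation of $L$ would have positive real part. But their sum is $|L|\,\mu'(\{1\})=0$. So $\C[\Omega]$ has a non-zero annihilator. The annihilator is defined by linear equations with integer coefficients, so it contains a non-zero $c\in\Z L$. This $c$ sums to zero over each left coset of $L\cap H$ in $L$. Finally, $gH\cap L$ is either empty or such a coset.
\end{proof}

\begin{rem}
It is not enough to assume that every $H\in\mathcal H$ meets a fixed finite subset of $\Gamma\setminus\{1\}$. For the three subgroups of order two in $(\Z/2)^2$, the sum of the corresponding permutation representations is faithful. The quantitative hypothesis in Lemma~\ref{lem:group_ring} will come from \ref{B1}.
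\end{rem}

\subsection{The permutation representation on the boundary}

Let $\F[Z]$ be the vector space with basis $\{\delta_z\}_{z\in Z}$. The formula
\[
\sigma(f)\delta_z:=\sum_{\gamma\in\G_{\pi(z)}}f(\gamma)\,\delta_{\gamma z},\qquad f\in\Cc(\G),\ z\in Z,
\]
defines an algebra homomorphism $\sigma$ from $\Cc(\G)$ to the linear operators on $\F[Z]$. Its kernel does not involve any norm.

\begin{prop}\label{prop:kernel_is_small}
For every $P$, the ideal $\overline{\ker\sigma+J}$ of $F^P_{\red}(\G)$ has zero intersection with $C_0(X)$.
\end{prop}
\begin{proof}
Let $h\in C_0(X)$, $f\in\ker\sigma$ and $s\in J$. Cover $\supp f$ by a finite family $\mathcal S$ of bisections. By \ref{B2}, Lemma~\ref{lem:semiopen} and the Baire theorem, there is a dense set of $z\in Z$ such that $H:=H_z(\mathcal S)$ is amenable and $x:=\pi(z)\notin d(\supp s)$.

Fix such a point $z$. An arrow in $\supp f$ lies in $H$ if and only if it fixes $z$. So $\varphi_H(f)$ is the coefficient of $\delta_z$ in $\sigma(f)\delta_z$, which is zero. By Lemma~\ref{lem:functional} we also have $\varphi_H(s)=0$ and $\varphi_H(h)=h(x)$. Thus $\|h-f-s\|\ge|h(x)|$. These points $x$ are dense in $X$, and so $\|h-f-s\|\ge\|h\|_\infty$.
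\end{proof}

\begin{prop}\label{prop:kernel_is_nonzero}
If $\G$ does not act topologically freely on $Z$, then $\ker\sigma$ contains a function $f$ with non-meagre support. If $\G=G$ is a group, we may take $f\in\Z G$ supported in the stabilizer of a point of $Z$.
\end{prop}
\begin{proof}
Let $B\subseteq\G\setminus X$ be a bisection that fixes a non-empty open set $U\subseteq Z$ pointwise. By Lemma~\ref{lem:semiopen}, $W:=\Int\pi(U)$ is non-empty. Over $W$ the bisection $B$ consists of isotropy arrows. Replace $U$ by $U\cap\pi^{-1}(W)$, and take $V$, $B_i$, $t_i$ as in \ref{B1} for $\varepsilon=1/5$. Put
\[
C_i:=B_i^{-1}BB_i,\qquad U_i:=\{z\in\pi^{-1}(V): B_iz\in U\}.
\]
Each $C_i$ is a bisection with domain $V$ that consists of non-trivial isotropy arrows. It fixes the open set $U_i$ pointwise, and
\begin{equation}\label{eq:mostly_fixed}
\sum_{i:\,z\in U_i}t_i>\frac45,\qquad z\in\pi^{-1}(V).
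\end{equation}

The $C_i$ generate a countable group $\mathcal C$ of bisections, with unit $V$. For $C\in\mathcal C$ the set $C\cap X$ is open, so its boundary in $X$ is nowhere dense. By \ref{B2}, Lemma~\ref{lem:semiopen} and the Baire theorem, there is $z_0\in\pi^{-1}(V)$ such that
\[
\Gamma:=H_{z_0}(\{C_1,\dots,C_n\})
\]
is amenable and $x:=\pi(z_0)$ lies in none of these boundaries. The latter condition means that if $C,C'\in\mathcal C$ and $Cx\neq C'x$, then $Cx'\neq C'x'$ for all $x'$ near $x$.

Let $A:=\{i:z_0\in U_i\}$ and
\[
\mu:=\Big(\sum_{i\in A}t_i\Big)^{-1}\sum_{i\in A}t_i\,\delta_{C_ix}.
\]
This is a probability measure on $\Gamma\setminus\{x\}$. For $z\in Z_x$ let $\Gamma_z^\circ$ consist of those $\gamma\in\Gamma$ for which a bisection through $\gamma$ fixes a neighbourhood of $z$ in $Z$ pointwise. These sets are subgroups of $\Gamma$, and $\gamma\Gamma_z^\circ\gamma^{-1}=\Gamma^\circ_{\gamma z}$ for $\gamma\in\Gamma$. If $i\in A$ and $z\in U_i$, then $C_ix\in\Gamma_z^\circ$. Applying \eqref{eq:mostly_fixed} to both $z$ and $z_0$, we get
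\[
\mu(\Gamma_z^\circ)\ge1-\frac{1/5}{4/5}=\frac34,\qquad z\in Z_x .
\]
By Lemma~\ref{lem:group_ring}, there is a non-zero function $c:\Gamma\to\Z$, with finite support $E$, that sums to zero over every left coset of every $\Gamma_z^\circ$, $z\in Z_x$.

It remains to spread $c$ over a neighbourhood of $x$. For $\gamma\in E$ choose $C_\gamma\in\mathcal C$ with $C_\gamma x=\gamma$. Let $z\in Z_x$. If $\gamma,\gamma'\in E$ lie in the same left coset of $\Gamma_z^\circ$, then $C_\gamma$ and $C_{\gamma'}$ act in the same way near $z$. Hence
\begin{equation}\label{eq:relation}
\sum_{\gamma\in E}c(\gamma)\,\delta_{C_\gamma z'}=0
\end{equation}
for all $z'$ in a neighbourhood of $z$. By \eqref{eq:tube}, there is an open neighbourhood $V'\subseteq V$ of $x$ such that \eqref{eq:relation} holds for all $z'\in\pi^{-1}(V')$. By the choice of $x$ we may also assume that the arrows $C_\gamma x'$, $\gamma\in E$, are distinct for each $x'\in V'$.

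Take $h\in C_c(V')$ with $h(x)=1$, and define $h_\gamma\in C_c(C_\gamma)$ by $h_\gamma(\eta):=h(d(\eta))$. Put
\[
f:=\sum_{\gamma\in E}c(\gamma)\,h_\gamma\in\Cc(\G).
\]
Then $\sigma(f)=0$ by \eqref{eq:relation}. Moreover $f(C_\gamma x')=c(\gamma)h(x')$ for $\gamma\in E$ and $x'\in V'$, so $\supp f$ has non-empty interior. If $\G$ is a group, then $f=c$ is supported in $\Gamma$, which fixes $z_0$.
\end{proof}

\section{Detection of ideals and simplicity}\label{sec:main}

We now combine the last two sections.

\begin{thm}\label{thm:detection}
Let $\G$ be an \'etale groupoid with locally compact Hausdorff unit space $X$, and let $Z$ be a boundary of $\G$. The following are equivalent:
\begin{enumerate}
\item\label{d1} $\G$ acts topologically freely on $Z$;
\item\label{d2} for every twist $\LL$ and every $P$, each ideal of $F^P_{\red}(\G,\LL)$ that has zero intersection with $C_0(X)$ is contained in the singular ideal;
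\item\label{d3} for every twist $\LL$ and every $P$, $C_0(X)$ detects ideals in $F^P_{\ess}(\G,\LL)$;
\item\label{d4} $C_0(X)$ detects ideals in $C^*_{\ess}(\G)$;
\item\label{d5} $C_0(X)$ detects ideals in $F^p_{\ess}(\G)$ for some $p\in(1,\infty)$;
\item\label{d6} for some $P$, every $f\in\Cc(\G)$ with non-meagre support generates an ideal of $F^P_{\ess}(\G)$ that has non-zero intersection with $C_0(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:free} gives \ref{d1}$\Rightarrow$\ref{d2}. The preimage of a non-zero ideal of $F^P_{\ess}(\G,\LL)$ is not contained in $J$, so \ref{d2}$\Rightarrow$\ref{d3}. The implications \ref{d3}$\Rightarrow$\ref{d4}$\Rightarrow$\ref{d5}$\Rightarrow$\ref{d6} are immediate. If \ref{d1} fails, Proposition~\ref{prop:kernel_is_nonzero} gives $f\in\ker\sigma$ with non-meagre support. For every $P$ its image lies in the ideal $\overline{\ker\sigma+J}/J$, which has zero intersection with $C_0(X)$ by Proposition~\ref{prop:kernel_is_small}. So \ref{d6} fails.
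\end{proof}

Condition \ref{d1} does not involve the scalars, and the others do not involve $Z$. Hence none of them depends on $\F$ or on the choice of the boundary.

\begin{thm}\label{thm:simplicity}
For $\G$ and $Z$ as in Theorem~\ref{thm:detection}, the following are equivalent:
\begin{enumerate}
\item\label{s1} $\G$ is minimal and acts topologically freely on $Z$;
\item\label{s2} $F^P_{\ess}(\G,\LL)$ is simple for every twist $\LL$ and every $P$;
\item\label{s3} $C^*_{\ess}(\G)$ is simple;
\item\label{s4} $F^p_{\ess}(\G)$ is simple for some $p\in(1,\infty)$;
\item\label{s5} for some $P$, no $f\in\Cc(\G)$ with non-meagre support lies in a proper ideal of $F^P_{\ess}(\G)$.
\end{enumerate}
If $\G$ is Hausdorff, the essential algebras are the reduced ones, and non-meagre support means $f\neq0$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:detection} and Lemma~\ref{lem:minimal} give \ref{s1}$\Rightarrow$\ref{s2}. The implications \ref{s2}$\Rightarrow$\ref{s3}$\Rightarrow$\ref{s4}$\Rightarrow$\ref{s5} are clear. Condition \ref{s5} implies minimality by Lemma~\ref{lem:minimal}, and it implies condition \ref{d6} of Theorem~\ref{thm:detection}. Hence it implies \ref{s1}.
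\end{proof}

\begin{rem}
If $\G$ is topologically free, then by Lemma~\ref{lem:semiopen} it acts topologically freely on $Z$. So for $1<p<\infty$ we recover the answer to the problem of Gardella--Lupini given in \cite{BKM2}. In the other direction, every known criterion for detection of ideals in $C^*_{\ess}(\G)$ now applies to $F^p_{\ess}(\G)$. This includes the criterion of \cite{KKLRU} in terms of confined amenable sections of isotropy groups, under the hypotheses imposed there.
\end{rem}

\begin{ex}
Let a discrete group $G$ act on a locally compact Hausdorff space $X$. By Theorem~\ref{thm:simplicity}, the reduced $L^p$-crossed product $F^p_{\red}(G\ltimes X)$, $p\in(1,\infty)$, is simple if and only if $C_0(X)\rtimes_{\red}G$ is. By \cite{BKKO}, the latter is simple whenever $G$ is $C^*$-simple, $X$ is compact and the action is minimal. In this case $F^p_{\red}(G\ltimes X,\LL)$ is simple for every twist, however large the stabilizers are.
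\end{ex}

\subsection{Permutation modules}

For Hausdorff groupoids the criterion can be stated without any norm or boundary. If $H\le\G_x^x$, then $C_c(\G)$ acts on the vector space $\F[\G_x/H]$ by
\[
f\cdot\delta_{\eta H}:=\sum_{\gamma\in\G_{r(\eta)}}f(\gamma)\,\delta_{\gamma\eta H}.
\]

\begin{cor}\label{cor:modules}
Let $\G$ be a minimal Hausdorff \'etale groupoid which is $\sigma$-compact or is a group, and let $p\in(1,\infty)$. Then $F^p_{\red}(\G)$ is simple if and only if $C_c(\G)$ acts faithfully on $\F[\G_x/H]$ for every $x\in X$ and every amenable subgroup $H\le\G_x^x$.
\end{cor}
\begin{proof}
For amenable $H$, the number $\varphi_H(f)$ is the coefficient of $\delta_H$ in $f\cdot\delta_H$. So the non-zero bounded functional $\varphi_H$ vanishes on the annihilator of $\F[\G_x/H]$. The closure of the annihilator is thus a proper ideal of $F^p_{\red}(\G)$. If this algebra is simple, the annihilator is zero.

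Conversely, suppose that $F^p_{\red}(\G)$ is not simple, and let $Z$ be the boundary constructed in Theorem~\ref{thm:boundary}. By Theorem~\ref{thm:simplicity} and Proposition~\ref{prop:kernel_is_nonzero}, $\ker\sigma\neq\{0\}$. Some $z\in Z$ has an amenable stabilizer $H$. For groups this is part of Theorem~\ref{thm:boundary}. In the $\sigma$-compact case, apply \ref{B2} to the finite subfamilies of a countable cover of $\G$ by bisections and use the Baire theorem. The span of the orbit of $z$ is isomorphic to $\F[\G_{\pi(z)}/H]$, and $\ker\sigma$ annihilates it.
\end{proof}

\begin{cor}\label{cor:groups}
For a discrete group $G$ the following are equivalent:
\begin{enumerate}
\item\label{g1} $G$ is $C^*$-simple;
\item\label{g2} $F^p_{\red}(G)$ is simple for some, equivalently for all, $p\in(1,\infty)$;
\item\label{g3} $\Z[G/H]$ is a faithful $\Z G$-module for every amenable subgroup $H$;
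\item\label{g4} $\Z[G/H]$ is a faithful $\Z H$-module for every amenable subgroup $H$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:simplicity} gives \ref{g1}$\Leftrightarrow$\ref{g2}, Corollary~\ref{cor:modules} gives \ref{g2}$\Rightarrow$\ref{g3}, and \ref{g3}$\Rightarrow$\ref{g4} is trivial. If \ref{g1} fails, apply the last part of Proposition~\ref{prop:kernel_is_nonzero} to a boundary with amenable stabilizers. We get a point $z_0$, with amenable stabilizer $H$, and a non-zero $f\in\Z H$ that annihilates $\Z[Gz_0]\cong\Z[G/H]$.
\end{proof}

The implication from \ref{g1} to simplicity of all $F^p_{\red}(G)$ is the theorem of Phillips \cite{Phillips}.

\begin{rem}
Corollary~\ref{cor:groups} turns information on group rings into $C^*$-simplicity. For instance, if the augmentation ideal is the only non-trivial ideal of $\C G$, then $G$ is amenable or $C^*$-simple. Indeed, otherwise the annihilator of some $\C[G/H]$, with $H$ amenable, is the augmentation ideal, and this forces $H=G$.
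\end{rem}

\begin{rem}
The range of exponents cannot be enlarged. For a non-trivial group, $F^1_{\red}(G)=F^\infty_{\red}(G)=\ell^1(G)$ is never simple. Also, the equivalences above concern the trivial twist, or all twists at once. An individual twisted algebra may be simple although the boundary action is not topologically free, as the irrational rotation algebras show. We do not know whether simplicity of such an algebra can depend on $p$.
\end{rem}

\end{document}
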